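\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\bc}{\mathfrak{b}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title{A Locally Knotted Tangle with a Nontrivial Bounding Cochain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cazassus, Herald, Kirk, and Kotelskiy conjecture that the reduced singular
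instanton homology of a link is the Lagrangian Floer homology of two curves
in the pillowcase, once each curve is given a suitable bounding cochain.
Smith proved that these cochains cannot vanish on all tangles without an
earring. This article gives a short proof of Smith's theorem. We tie the
$(3,5)$ torus knot into one strand of a trivial tangle and solve the
perturbed equations exactly. The character variety is an arc together with
two pairs of identical circles. With the zero cochain its Floer homology
therefore has dimension $1$ modulo $4$, whereas the instanton homology has
dimension $7$. No polygons have to be counted.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Conway sphere cuts a link $L\subset S^3$ into two tangles, and the perturbed
traceless $\SU$ character variety of each is an immersed curve in the
pillowcase. If an earring is attached to one of the tangles, the two curves
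meet in a set of generators for Kronheimer and Mrowka's reduced singular
instanton homology $I^\natural(L)$ \cite{KM11,HHK14}. Hedden, Herald, and Kirk
proposed to recover the differential as well, by counting bigons \cite{HHK18}.
Cazassus, Herald, Kirk, and Kotelskiy found a decomposition of the $(4,5)$
torus knot for which this count gives the wrong rank, and they made the
following conjecture.

\begin{conjecture}[{\cite[Conjecture D]{CHKK22}}]\label{con:bc}
For every $2$-tangle $T$, the perturbed character varieties $R_\pi(T)$ and
$R^\natural_\pi(T)$, without and with an earring, can be assigned bounding
cochains with two properties. The resulting objects of the wrapped Fukaya
category of the pillowcase are invariants of $T$, and whenever
$(S^3,L)=(D^3,T_1)\cup(D^3,T_2)$, the assigned cochains satisfy
\begin{equation}\label{eq:pairing}
HF\bigl((R_\pi(T_1),\bc_1),(R^\natural_\pi(T_2),\bc_2)\bigr)\cong I^\natural(L).
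\end{equation}
\end{conjecture}

In their example the nonzero cochain lies on the curve with the earring.
Smith \cite[Theorem 5.9]{Smi24} proved that cochains are needed on the other
side too. The goal of this article is a simpler proof of that theorem.

\begin{mainthm}
If Conjecture~\ref{con:bc} holds, then some tangle without an earring is
assigned a nonzero bounding cochain. Specifically, for the tangle $T$ and the
perturbation curve $D$ of Figure~\ref{fig:T}, the cochain assigned to $R_t(T)$
is nonzero for every value $0<|t|<\frac14$ of the perturbation parameter.
\end{mainthm}

Smith splits the knot $P(-2,3,5)=T(3,5)$ so that one side is the sum of
rational tangles $Q_{1/3}+Q_{1/5}$, whose character variety is singular. He
determines how the singularities of a tangle sum resolve by analyzing a
perturbed three-dimensional character variety. He then discards possible
auxiliary circles, shows that the cochain on a rational tangle with an earring
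vanishes, and enumerates the bigons. Wuebben \cite{Wue26} has since studied
other decompositions of the knots $P(-2,3,q)$, for which the zero cochain does
give $I^\natural$; see \cite[Section 1.1]{Wue26} for further work on Smith's
decomposition.

We keep Smith's knot and his plan of contradicting the known rank
$\dim I^\natural(T(3,5))=7$, but we move the Conway sphere so that the whole
knot is tied in one strand of $T$. One perturbation curve around the two
strands then suffices, and the equations reduce to adding angles on a circle.
The solutions form an arc and four circles, and the circles coincide in pairs
in the pillowcase (Theorem~\ref{thm:variety}). The arc contributes one Floer
generator and each circle contributes two. With the zero cochain on $R_t(T)$,
no differential joins different components. So the Floer homology has dimension
$1$, $5$, or $9$, whatever cochain the earring carries.

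The separate ingredients are familiar. The perturbation is a shearing
perturbation, as in \cite{HHK18,HK18,Smi24}, and the addition of angles is the
mechanism behind Smith's unperturbed formula for tangle sums. The splitting of
the Floer complex over components is used in \cite{HHK18}. The circles are
paired by the well-known involution that negates every meridian (see
\cite{PS17}). What we add is the use of a local knot and the count modulo $4$.
The only computations we quote are the earring curve of a trivial tangle and
the rank of $I^\natural(T(3,5))$, both of which Smith also uses. We neither use
nor reprove his structure theorems for tangle sums, and we make no claim about
his particular tangle.

\section{Background}

\subsection{The Lie Group \texorpdfstring{$\SU$}{SU(2)}}

Regard $\SU$ as the unit quaternions and write $\ol g=g^{-1}$. The traceless
elements form the unit sphere $C(\qi)\subset\R^3$. For $v,v'\in C(\qi)$ we have
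$\ol v=-v$ and $\Im(vv')=v\times v'$. Conjugation by $e^{\alpha v}$ is rotation
about $v$ through the angle $2\alpha$. In particular, conjugation by $v$ is the
half-turn
\[
r_v(v')=2(v\cdot v')v-v'.
\]
Parameterize the \emph{equator} of $C(\qi)$ by
$u(\alpha)=e^{\alpha\qk}\qi=\cos\alpha\,\qi+\sin\alpha\,\qj$. Then
\begin{equation}\label{eq:reflect}
r_{u(\alpha)}\,u(\alpha')=u(2\alpha-\alpha'),\qquad
u(\alpha)u(\alpha')=-e^{(\alpha-\alpha')\qk}.
\end{equation}
Any pair of points of $C(\qi)$ is conjugate to $(u(0),u(\varphi))$ with
$\varphi\in[0,\pi]$. If $0<\varphi<\pi$, only $\pm1$ fixes this pair.

\subsection{Character Varieties and the Pillowcase}

Let $T$ be a tangle in $D^3$, and let $D$ be a framed circle in its complement,
with meridian $m$ and longitude $\lambda$. For $t\in\R$, the \emph{perturbed
traceless character variety} $R_t(T)$ consists of the conjugacy classes of
representations $\rho\colon\pi_1(D^3\setminus(T\cup D))\to\SU$ that send the
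meridians of $T$ into $C(\qi)$ and satisfy
\begin{equation}\label{eq:pert}
\rho(m)=e^{t\Im\rho(\lambda)}.
\end{equation}
From now on we use the same letter for a loop and for its image under $\rho$.

The four-punctured boundary sphere has meridians $a,b,c,d$ with the relation
$a\ol b=c\ol d$. Each of its traceless representations is conjugate to one with
\[
(a,b,c,d)=\bigl(u(0),u(\gamma),u(\theta),u(\gamma+\theta)\bigr).
\]
This identifies its character variety with the \emph{pillowcase} $P$, the
quotient of the torus $(\R/2\pi\Z)^2$ by
$(\gamma,\theta)\mapsto(-\gamma,-\theta)$ \cite[Proposition 3.1]{HHK14}. The
four fixed points are the \emph{corners}, and $P^*$ is their complement.
Restriction to the boundary gives a map $R_t(T)\to P$.

\subsection{Reduced Singular Instanton Homology}

Floer homology is taken with coefficients in $\F_2$. We need one known value.

\begin{theorem}\label{thm:seven}
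If $K$ is the $(3,5)$ torus knot or its mirror, then $\dim I^\natural(K)=7$.
\end{theorem}

Indeed, the rank of $I^\natural(K;\Z)$ is at least the sum of the absolute
values of the coefficients of the Alexander polynomial
\cite{KM10,Lim10}, \cite[Proposition 1.4]{KM11}. That polynomial is
$\tau^8-\tau^7+\tau^5-\tau^4+\tau^3-\tau+1$, so the rank is at least $7$. The
reduced Khovanov homology of $K$ and of its mirror is $\Z^7$ \cite{Man18}. The
spectral sequence of \cite[Proposition 1.2]{KM11} from this group to
$I^\natural(K;\Z)$ must therefore collapse, and $I^\natural(K;\Z)\cong\Z^7$.
This standard argument appears in \cite[Proposition 4.7]{LZ20} and, over $\Z$,
in \cite[Theorem 1.1]{Wue26}.

\section{The Unperturbed Equation}

Read braids from top to bottom, with the strands oriented downward. Let
$\sigma_i$ be the crossing whose Wirtinger relation replaces the meridians
$(g,h)$ in positions $i,i+1$ by $(gh\ol g,g)$. Set
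\[
\beta=(\sigma_2\sigma_1)^4\sigma_1^2 .
\]
Since $(\sigma_2\sigma_1)^3$ is central and
$\sigma_1\sigma_2\sigma_1^2=(\sigma_2\sigma_1)^2$, we have
$\sigma_1\beta\sigma_1^{-1}=(\sigma_2\sigma_1)^5$. The closure $K$ of $\beta$
is thus the $(3,5)$ torus knot, up to mirror image.

Let $x,y,z\in C(\qi)$ be the meridians at the top of $\beta$, let $x',y',z'$ be
those at the bottom, and put $w=xyz=x'y'z'$. The braid $\sigma_2\sigma_1$ sends
$(x,y,z)$ to $(wz\ol w,x,y)$, so its fourth power sends $(x,y,z)$ to
$(w^2z\ol w^2,wx\ol w,wy\ol w)$. The final $\sigma_1^2$ conjugates the first
two entries by their product, which is $x'y'$. Hence
\begin{equation}\label{eq:braid}
z'=r_xr_yr_z\,y,\qquad\text{and if $z'=z$, then}\quad
x'y'=xy,\quad y'=(r_xr_y)^2r_z\,x .
\end{equation}
Closing the third strand imposes the equation $z'=z$, which we solve first.

\begin{lemma}\label{lem:AB}
The equation $z'=z$ holds if and only if
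\[
\mathrm{(A)}\quad z=r_yr_x\,y
\qquad\text{or}\qquad
\mathrm{(B)}\quad x\cdot z=0\ \text{ and }\ y\cdot z=\tfrac12 .
\]
Suppose that $y=u(0)$ and $x=u(\varphi)$. In case \textup{(A)},
$z=u(-2\varphi)$ and $y'=u(-\varphi)$. In case \textup{(B)},
$y'=u(5\varphi+\pi)$, $|\sin\varphi|\ge\frac12$, and
\begin{equation}\label{eq:z}
z=\tfrac12\Bigl(\qi-\cot\varphi\;\qj\pm\sqrt{3-\cot^2\varphi}\;\qk\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:braid}, the equation is $r_xz=r_yr_zy$. For the moment, conjugate
so that $y=u(0)$ and $z=u(\zeta)$ with $\zeta\in[0,\pi]$. Then
$r_yr_zy=u(-2\zeta)$. Adding $z$ to both sides and halving turns the equation
into
\begin{equation}\label{eq:first}
(x\cdot z)\,x=\cos(3\zeta/2)\,u(-\zeta/2).
\end{equation}
If the right side is nonzero, then $x=\pm u(-\zeta/2)$, which gives (A).
Otherwise $x\cdot z=0$, and $\zeta$ is $\pi/3$ or $\pi$. The first value gives
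(B). The second gives $z=-y=r_yr_xy$, which is (A). Conversely, (B) clearly
solves \eqref{eq:first}.

Now take $y=u(0)$ and $x=u(\varphi)$, and use \eqref{eq:reflect}. Condition (A)
reads $z=u(-2\varphi)$. It solves the equation, because $r_xz$ and $r_yr_zy$
both equal $u(4\varphi)$. The map $(r_xr_y)^2$ turns the equator through
$4\varphi$, while $r_zx$ is $u(-5\varphi)$ in case (A) and $-x=u(\varphi+\pi)$
in case (B). This gives the two values of $y'$. Finally, solving the two linear
equations in (B) for a unit vector $z$ gives $|\sin\varphi|\ge\frac12$ and
\eqref{eq:z}.
\end{proof}

\section{The Perturbed Character Variety}

\subsection{Fundamental Group Calculation}

Draw $K$ by closing $\beta$ with three nested return arcs on the right. Let $U$
be the trivial tangle formed by the outermost cap and the outermost cup, and
let $T$ be the complementary tangle, so that $K=T\cup U$. Let $D$ be a
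zero-framed circle around the two outer return arcs. See Figure~\ref{fig:T}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,line width=.8pt]
\draw[dashed,thin] (-.9,-1.9) rectangle (4.6,1.9);
\draw[red] (3.9,0) arc (0:180:.75 and .28);
\draw[white,line width=5pt] (2.8,-.6)--(2.8,.6) (3.5,-.6)--(3.5,.6);
\draw[->] (0,1.9)--(0,1.3);
\draw (0,1.3)--(0,.5) (0,-.5)--(0,-1.9);
\draw (1.2,.5)--(1.2,.9) arc (180:0:.4 and .3)--(2,-.9)
      arc (0:-180:.4 and .3)--(1.2,-.5);
\draw (.6,.5)--(.6,.9) .. controls (.6,1.85) and (2.8,1.85) .. (2.8,.9)
      --(2.8,-.9) .. controls (2.8,-1.85) and (.6,-1.85) .. (.6,-.9)--(.6,-.5);
\draw[->] (3.5,-1.9)--(3.5,1.3);
\draw (3.5,1.3)--(3.5,1.9);
\draw[white,line width=5pt] (2.4,0) arc (180:360:.75 and .28);
\draw[red] (2.4,0) arc (180:360:.75 and .28);
\draw (-.4,-.5) rectangle (1.5,.5);
\node at (.55,0) {$\beta$};
\draw[gray] (0,1.9) .. controls (0,2.6) and (3.5,2.6) .. (3.5,1.9);
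\draw[gray] (0,-1.9) .. controls (0,-2.6) and (3.5,-2.6) .. (3.5,-1.9);
\node at (-.2,.75) {$x$}; \node at (.4,.75) {$y$}; \node at (1,.75) {$z$};
\node at (-.22,-.75) {$x'$}; \node at (.38,-.75) {$y'$};
\node at (.98,-.75) {$z'$};
\node at (3.75,.9) {$b$}; \node at (3.75,-.9) {$d$};
\node[red] at (4.2,0) {$D$};
\end{tikzpicture}
\caption{The tangle $T$ lies inside the dashed curve, and the gray arcs form
the trivial tangle $U$. The perturbation curve $D$ is red.}
\label{fig:T}
\end{figure}

Let $b$ and $d$ be the meridians at the top and bottom of the right strand of
$T$, oriented upward. Let $m$ be the meridian of the front arc of $D$, oriented
so that the Wirtinger relations outside the braid are
\[
z'=z,\qquad y'=my\ol m,\qquad d=mb\ol m,\qquad [m,\lambda]=1 .
\]
Here $\lambda^{\pm1}=\ol y\,\ol b$, so $\Im\lambda=\pm y\times b$. We absorb
this sign into $t$, as both signs of $t$ will be treated at once. Condition
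\eqref{eq:pert} then determines $m$ and implies the last relation. So $R_t(T)$
is the set of $(x,y,z,b)\in C(\qi)^4$, modulo conjugation, that satisfy
\begin{equation}\label{eq:system}
z'=z,\qquad y'=my\ol m,\qquad\text{where } m=e^{t\,y\times b}.
\end{equation}
The boundary meridians are $(a,b,c,d)=(x,b,x',mb\ol m)$. The tangle $U$ imposes
$a=b$ and $c=d$, so its character variety is the edge $\gamma=0$ of $P$.

\subsection{Image in the Pillowcase}

\begin{theorem}\label{thm:variety}
Let $0<|t|<\frac14$, and write $s=2t\sin\chi$. Then $R_t(T)$ is the disjoint
union of an arc $A$ and four circles $L_1^+,L_1^-,L_3^+,L_3^-$, which map to
$P$ by
\begin{align*}
A&\colon\ \chi\mapsto(\chi+s,\ s), && \chi\in[0,\pi],\\
L_n^\pm&\colon\ \chi\mapsto\Bigl(\chi-\frac{n\pi+s}{5},\ s\Bigr),
&& \chi\in\R/2\pi\Z .
\end{align*}
The endpoints of $A$ map to corners, and the rest of $R_t(T)$ is immersed in
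$P^*$. In particular, $L_n^+$ and $L_n^-$ are the same immersed curve.
\end{theorem}

\begin{proof}
Conjugate so that $y=u(0)$ and $x=u(\varphi)$. By Lemma~\ref{lem:AB}, the first
equation of \eqref{eq:system} puts $y'$ on the equator. Conjugation by $m$
turns $y$ along the great circle through $b$. Explicitly, with
$v=b-(b\cdot y)y$,
\begin{equation}\label{eq:turn}
my\ol m=\cos(2t|v|)\,y+\frac{\sin(2t|v|)}{|v|}\,v,
\end{equation}
where the fraction means $2t$ if $v=0$. This fraction never vanishes, so the
$\qk$-component of $my\ol m$ is a nonzero multiple of $b\cdot\qk$. The second
equation therefore puts $b$ on the equator, say $b=u(\chi)$.

Now $m=e^{t\sin\chi\,\qk}$ turns the equator through the angle $s$, and the
second equation becomes $y'=u(s)$. Using $x'y'=xy$ and \eqref{eq:reflect}, we
find
\[
(a,b,c,d)=\bigl(u(\varphi),u(\chi),u(\varphi+s),u(\chi+s)\bigr),
\qquad\text{so}\qquad(\gamma,\theta)=(\chi-\varphi,s).
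\]
It remains to solve $y'=u(s)$ for $\varphi$. Note that
$|s|<\frac12<\frac\pi6$.

\smallskip\noindent\textbf{Case (A).}
The equation is $\varphi\equiv-s\pmod{2\pi}$, so there is one solution for each
$\chi$. Conjugation by $\qi$ replaces $\chi$ by $-\chi$, and $\chi\in[0,\pi]$
is the angle between $y$ and $b$. These solutions form the arc $A$.

\smallskip\noindent\textbf{Case (B).}
We may take $\varphi\in[0,\pi]$, and then
$\varphi\in[\frac\pi6,\frac{5\pi}6]$ by Lemma~\ref{lem:AB}. No conjugation
freedom remains. The equation $5\varphi+\pi\equiv s\pmod{2\pi}$ says that
$\varphi=(n\pi+s)/5$ with $n$ odd. Since $|s|<\frac\pi6$, exactly $n=1$ and
$n=3$ are allowed, and in both cases $\frac\pi6<\varphi<\frac{5\pi}6$. So
\eqref{eq:z} gives two distinct values of $z$ for every $\chi$. Neither lies on
the equator, so these solutions are disjoint from $A$. They form the circles
$L_n^\pm$.

\smallskip
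On every component we have
\begin{equation}\label{eq:slope}
\frac{d\gamma}{d\chi}>\frac12>\Bigl|\frac{d\theta}{d\chi}\Bigr|,
\end{equation}
so the maps are immersions. At a corner we must have $s=0$, and hence
$\chi\in\pi\Z$. On $A$ these are the endpoints. On $L_n^\pm$ they give
$\gamma\equiv-n\pi/5\pmod\pi$, which is not a corner.
\end{proof}

\subsection{Smoothness}

Theorem~\ref{thm:variety} already gives the immersed $1$-manifold required in
\cite[Section 5.2]{Smi24}. For completeness, we check that the perturbation is
also nondegenerate in the stronger, infinitesimal sense.

\begin{proposition}\label{prop:regular}
For $0<|t|<\frac14$, the equations \eqref{eq:system} are cut out transversely
in $C(\qi)^4$ at every solution.
\end{proposition}

\begin{proof}
We show that the first equation is transverse, and that the second is
transverse on the solution set of the first.

In case (A), $x\cdot z=\cos3\varphi\ne0$, so $x\mapsto r_xz$ has invertible
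derivative. Thus the first equation is transverse, and its nearby solutions
form the $4$-manifold $z=r_yr_xy$. On this manifold $y'=r_yx$, so varying $x$
with $y$ and $b$ fixed moves $y'$ in every direction.

In case (B), the difference of the two sides of \eqref{eq:first} has
differential $x\,d(x\cdot z)+\frac32u(-\pi/6)\,d\zeta$. This has rank $2$,
because $d(x\cdot z)$ and $d\zeta$ are independent and $x$ is not in the plane
of $y$ and $z$. For the second equation, varying $\varphi$ moves
$y'=u(5\varphi+\pi)$ along the equator. By \eqref{eq:turn}, moving $b$ in the
direction $\qk$ moves $my\ol m$ transversely to the equator.
\end{proof}

\section{Lagrangian Floer Homology}

\subsection{The Earring Curve}

Let $E=R^\natural_\epsilon(U)$ be the character variety of $U$ with an earring,
perturbed as in \cite{HHK14} with small parameter $\epsilon>0$. By
\cite[Theorem 7.1]{HHK14}, $E$ is a circle. In coordinates in which the
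character variety of $U$ is the diagonal, it is immersed in $P^*$ by
\[
\nu\mapsto\bigl(\nu+\tfrac\pi2+\epsilon\sin\nu,\
\nu+\tfrac\pi2-\epsilon\sin\nu\bigr),\qquad\nu\in\R/2\pi\Z .
\]
Our coordinates differ from these by an affine automorphism of the torus that
takes the diagonal to $\gamma=0$. So for small $\epsilon$, the curve $E$ is the
image of a graph $\widetilde E=\{\gamma=e(\theta)\}$ in the torus that misses
the corners, where $e\colon\R/2\pi\Z\to\R$ satisfies $|e'|<1$. Fix such an
$\epsilon$.

\begin{lemma}\label{lem:count}
The curve $E$ meets $R_t(T)$ transversely, once on $A$ and twice on each circle
$L_n^\pm$.
\end{lemma}

\begin{proof}
Let $\chi$ range over $\R/2\pi\Z$ in the formulas of
Theorem~\ref{thm:variety}. By \eqref{eq:slope}, each formula traces a graph
$\theta=f(\gamma)$ in the torus with $|f'|<1$. The map
$\gamma\mapsto\gamma-e(f(\gamma))$ of the circle has degree one and positive
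derivative. So this graph meets $\widetilde E$ exactly once, and transversely.
The same holds for $-\widetilde E$. Thus each circle meets $E$ twice. The graph
belonging to $A$ is invariant under $(\gamma,\theta)\mapsto(-\gamma,-\theta)$,
and $A$ is its quotient. In this case the two intersection points are
identified.
\end{proof}

\subsection{Bounding Cochains}

We recall what is needed from the definition of the Floer complex
$CF((L,\bc_1),(E,\bc_2))$ of two transverse immersed curves with bounding
cochains; see \cite{CHKK22} and \cite[Section 5.3]{Smi24}. It has the basis
$L\times_{P^*}E$. Its differential counts immersed polygons in $P^*$ with
boundary on the two curves. Two vertices of such a polygon are generators, and
all other vertices are prescribed by $\bc_1$ or $\bc_2$.

Suppose that $\bc_1=0$. Then each polygon has exactly one side on $L$. That
side is a path in the $1$-manifold $L$, so it stays in one component. Hence
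\begin{equation}\label{eq:split}
CF\bigl((L,0),(E,\bc_2)\bigr)=\bigoplus_{C}CF\bigl((C,0),(E,\bc_2)\bigr)
\end{equation}
as chain complexes, where $C$ runs over the components of $L$. The summand of
$C$ depends only on the immersion $C\to P$ and on $(E,\bc_2)$.

\subsection{The Computation}

\begin{theorem}\label{thm:main}
If Conjecture~\ref{con:bc} holds, then some tangle without an earring is
assigned a nonzero bounding cochain. Specifically, the cochain assigned to
$R_t(T)$ is nonzero whenever $0<|t|<\frac14$.
\end{theorem}

\begin{proof}
Suppose that $R_t(T)$ is assigned the zero cochain, and let $\bc$ be the
cochain assigned to $E$. For each component $C$ of $R_t(T)$, put
$h(C)=\dim HF((C,0),(E,\bc))$. By Lemma~\ref{lem:count}, the complex of $A$ has
one generator, so $h(A)=1$. The complex of each circle has two generators, so
$h(L_n^\pm)\in\{0,2\}$. Moreover $h(L_n^+)=h(L_n^-)$, since these are the same
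immersed curve by Theorem~\ref{thm:variety}. Now \eqref{eq:pairing} for
$K=T\cup U$, together with \eqref{eq:split}, gives
\[
\dim I^\natural(K)=1+2h(L_1^+)+2h(L_3^+)\in\{1,5,9\}.
\]
This contradicts Theorem~\ref{thm:seven}.
\end{proof}

\begin{remark}
The exact coincidence of $L_n^+$ and $L_n^-$ is not essential. The circles stay
away from the double point of $E$, which is near $(0,\pi/2)$, and they are
transverse to $E$. A $C^1$-small displacement of a circle therefore changes
neither its generators nor its polygons. So the conclusion is the same if one
first makes the self-intersections of $R_t(T)$ transverse by such a
displacement.
\end{remark}

\end{document}
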